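\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\W{\mathcal{W}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of pseudolocality]{A direct proof of
pseudolocality for the Ricci flow, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53E30, 58J35}

\begin{abstract}
Chau, Tam and Yu extended Perelman's pseudolocality theorem to
complete noncompact Ricci flows with bounded curvature. They deduced
that if the initial curvature decays at infinity and the injectivity
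radius is bounded below, then a finite time singularity is confined
to a compact set. We give a short proof of these results. It is based
on one solution of the heat equation and one explicit Gaussian test
function, and it uses no heat kernel, Harnack inequality, compactness
theorem or rigidity theorem. The constants depend polynomially on the
desired curvature bound. We also recover their long time existence
theorem for the K\"ahler-Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)$ be a smooth complete solution of the Ricci flow
\begin{equation}\label{RF}
\frac{\p}{\p t}g_{ij}=-2R_{ij}
\end{equation}
on a connected manifold $M^n$, $n\ge2$. The associated heat operator
and conjugate heat operator are
\[
\Box=\p_t-\Delta,\qquad \Box^*=-\p_t-\Delta+R,
\]
where $R$ is the scalar curvature. We write $d_t$, $B_t(x,r)$, $dV_t$
and $\Vol_t$ for distances, balls and volumes with respect to $g(t)$.

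For compact $M$, Perelman \cite[Theorem 10.1]{P} showed that an almost
Euclidean ball obeys a curvature bound for a definite time, whatever
the metric may be elsewhere. Chau, Tam and Yu \cite[Theorem 8.1]{CTY}
established this for noncompact solutions with bounded curvature. Much
of their paper is spent on the heat kernel estimates which justify
Perelman's differential Harnack inequality in that setting. Our purpose
is to give a direct proof of the following statement, whose case
$\alpha=1$ contains their theorem. Here $c_n$ is the Euclidean
isoperimetric constant, that is, the value of
$\Vol(\p\Omega)^n/\Vol(\Omega)^{n-1}$ on a round ball.

\begin{thm}\label{pseudo}
There is $c(n)>0$ such that the following holds for $0<\alpha\le1$ and
$\delta=\e=c(n)\alpha^{10}$. Let $g(t)$ be a complete solution of
\eqref{RF} with bounded curvature on $M\times[0,T]$, and let
$B=B_0(x_0,1)$. Assume that $R(\cdot,0)\ge-1$ on $B$ and that
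\begin{equation}\label{iso}
\Vol_0(\p\Omega)^n\ge(1-\delta)c_n\Vol_0(\Omega)^{n-1}
\end{equation}
for all smooth open sets $\Omega\subset\subset B$. Then
\[
|Rm|(x,t)\le\frac{\alpha}{t}\quad\text{whenever}\quad
0<t\le\min\{T,\e^2\},\quad d_t(x,x_0)\le\e .
\]
\end{thm}

From it we derive the three results stated in the introduction of
\cite{CTY}. By the \emph{maximal solution} we mean the complete
solution on a maximal interval $[0,T)$ whose curvature is bounded on
compact subintervals. If $T<\infty$, its curvature is unbounded on
$M\times[0,T)$; see \cite{Sh1,CZ}.

\begin{thm}\label{sing}
Suppose that $(M,g)$ is complete and noncompact, has positive
injectivity radius, and satisfies $|Rm|(x)\to0$ as $x\to\infty$. If
the maximal solution starting at $g$ has finite existence time $T$,
then $|Rm|$ is bounded on $(M\setminus S)\times[0,T)$ for some compact
set $S$.
\end{thm}

\begin{cor}\label{decay}
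In the situation of Theorem \ref{sing}, $|Rm|(x,t)\to0$ as
$x\to\infty$, uniformly for $t\in[0,T)$.
\end{cor}

\begin{thm}\label{kahler}
Suppose that $(M,g)$ is complete and noncompact, has positive
injectivity radius, and satisfies $|Rm|(x)\to0$ as $x\to\infty$. If
$g$ is K\"ahler with nonnegative holomorphic bisectional curvature,
then the K\"ahler-Ricci flow $\p_tg_{i\bar j}=-R_{i\bar j}$ starting
at $g$ exists for all $t\ge0$.
\end{thm}

Several other proofs of pseudolocality are known. Wang \cite{W1,W2}
uses a Harnack inequality for minimizers of the local entropy. Chan,
Ma and Zhang \cite{CMZ} use the pointed Nash entropy and Bamler's
$\e$-regularity theorem \cite{B}. He and Yan \cite{HY} also work with
the Nash entropy, and avoid the Harnack inequality. Huang and Peng
\cite{HP1,HP2} have recently removed the assumption of bounded
curvature; we do not recover that generalization. These proofs all
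require heat kernel estimates or a Harnack inequality, together with
distance distortion estimates. They all end by extracting a limit flow
and proving that it is flat.

The present proof needs none of these steps. Let $h$ solve the heat
equation, starting from a cutoff function on $B$. We work on the set
where $h$ is close to $1$. Pairing $h$ with a conjugate heat solution
which is bounded above and below shows that Perelman's entropy is
almost nonnegative on this set. The same function $h$ serves to select
a point of large curvature with a controlled neighborhood. At that
point an explicit Gaussian has entropy about $-\frac16|Rm|^2\tau^2$,
and comparing the two bounds gives the theorem. The Gaussian is built
on the tangent space and then pushed forward, so collapsing requires no
separate treatment.

The strategy of playing entropy against point selection, and the
pairing of the entropy density with a heat solution, are Perelman's
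\cite[\S\S9--10]{P}. Proposition \ref{LS} is a form of Wang's almost
monotonicity of local entropy \cite{W1}, and selecting a point by
maximizing a weighted curvature follows \cite{W2}. Entropies weighted
by a heat solution also appear in \cite{HP2}, where they are used to
prove the Harnack inequality. Lemma \ref{hest} is a variant of an
estimate of Bamler and Zhang \cite[Lemma 3.1]{BZ}, who used heat
solutions to control distances and to build cutoff functions; compare
\cite[Lemma 3.1]{HP2}. The expansion of the entropy and the choice of
test function in Lemma \ref{gauss} are due to Cheng \cite{Ch}. We
reprove the expansion because we need a remainder that is uniform and
independent of the injectivity radius. What appears to be new is the
localization of the whole argument by the level sets of $h$, and the
use of this expansion in place of a blow-up limit.

In \S2 we collect the facts about the heat equation that we need. The
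lower bound for the entropy is proved in \S3 and the upper bound in
\S4. Theorem \ref{pseudo} is proved in \S5, and the applications in
\S6.

\section{Estimates for the heat equation}

Let $g(t)$ be a complete solution of \eqref{RF} with bounded curvature
on $M\times[0,T]$. We use two standard results of Shi.

\begin{itemize}
\item[\textbf{(S1)}] If $|Rm|\le K\le r^{-2}$ on
$B_t(x,r)\times[t-r^2,t]$, then at time $t$ we have
$|\nabla^kRm|\le C(n,k)Kr^{-k}$ on $B_t(x,r/2)$. See \cite{Sh1} and
\cite[\S13]{H}.
\item[\textbf{(S2)}] There is a smooth function $\hat d\ge1$ on $M$,
comparable to $1+d_0(x_0,\cdot)$, whose gradient and Hessian with
respect to $g(0)$ are bounded. See \cite[Theorem 3.6]{Sh2}.
\end{itemize}

By (S1), $|\nabla Ric|\le Ct^{-1/2}$, which is integrable in $t$. Hence
the gradient and Hessian of $\hat d$ are bounded with respect to every
$g(t)$, uniformly in $t$. This gives the usual \emph{maximum
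principle}: if $F$ is bounded above, is nonpositive initially, and
satisfies $\Box F\le bF$ where $F>0$ for a constant $b$, then $F\le0$.
Indeed, for large $K$ and any $a>0$ the function $F-ae^{Kt}\hat d$
cannot have a first zero. The same holds with time reversed.

From here through \S3 we also assume:
\begin{itemize}
\item[\textbf{(A)}] $|\nabla^kRm|$ is bounded on $M\times[0,T]$ for
each $k$.
\end{itemize}
Call a smooth function \emph{regular} if it is bounded together with
each of its covariant and time derivatives. By linear parabolic theory,
$\Box w=0$ has a regular solution for regular initial data, and
$\Box^*w=0$ has one for regular final data. (Solve on an exhaustion and
apply the local Schauder estimates after pulling back by exponential
maps.)

\begin{lem}\label{dual}
Let $w$ be such a solution on $M\times[0,t_1]$ with compactly supported
data. Then $|w|+|\nabla w|\le C_\lambda e^{-\lambda\hat d}$ for every
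$\lambda>0$. Moreover, for every regular $\varphi$,
\begin{equation}\label{green}
\frac{d}{dt}\int_Mw\varphi\,dV_t=
\begin{cases}
-\int_Mw\,\Box^*\varphi\,dV_t&\text{if }\Box w=0,\\[2pt]
\phantom{-}\int_Mw\,\Box\varphi\,dV_t&\text{if }\Box^*w=0.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Suppose $\Box w=0$. Then $F=w^2+|\nabla w|^2$ satisfies $\Box F\le bF$
for some $b$, so $F\le Ae^{Kt-2\lambda\hat d}$ for large $A$ and $K$ by
the maximum principle. Next,
\[
\p_t(w\varphi\,dV_t)=\big(-w\,\Box^*\varphi
+\dv(\varphi\nabla w-w\nabla\varphi)\big)dV_t .
\]
Volumes grow at most exponentially, so $w$ and $\nabla w$ are
integrable, uniformly in $t$. Multiplying by a cutoff function of
$\hat d/j$, integrating, and letting $j\to\infty$ gives \eqref{green}.
The case $\Box^*w=0$ is the same, with time reversed.
\end{proof}

Fix $\chi\in C_c^\infty(B)$, where $B=B_0(x_0,1)$, such that
$0\le\chi\le1$, $\chi(x_0)=1$ and $|\nabla\chi|\le2$ at $t=0$. Let $h$
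be the regular solution of
\begin{equation}\label{hdef}
\Box h=0,\qquad h(\cdot,0)=\chi^2 .
\end{equation}

\begin{lem}\label{hest}
On $M\times(0,T]$ we have
\[
0\le h\le1,\qquad|\nabla h|\le4,\qquad|\p_th|\le8\sqrt{R+2n/t}.
\]
\end{lem}

\begin{proof}
Along the Ricci flow,
\[
\Box|\nabla h|^2=-2|\nabla^2h|^2,\qquad
\Box\Delta h=2\la Ric,\nabla^2h\ra,\qquad\Box R=2|Ric|^2 .
\]
The first two estimates follow from the maximum principle. For a
constant $\lambda>0$, put
$F=\pm\Delta h+\lambda|\nabla h|^2-R/\lambda$. Then
\[
\Box F\le-\lambda|\nabla^2h|^2-\frac{|Ric|^2}{\lambda}
\le-\frac{\lambda}{2n}\Big(\pm\Delta h-\frac R\lambda\Big)^2
=-\frac{\lambda}{2n}\big(F-\lambda|\nabla h|^2\big)^2 .
\]
So $G=F-16\lambda-2n/(\lambda t)$ satisfies $\Box G\le0$ where $G>0$.
As $G<0$ for small $t$, we get $G\le0$. Thus
$|\Delta h|\le16\lambda+(R+2n/t)/\lambda$ for all $\lambda>0$, and it
remains to minimize over $\lambda$.
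\end{proof}

\section{A logarithmic Sobolev inequality}

For a smooth function $\rho\ge0$ on a Riemannian manifold and $\tau>0$,
set
\[
W_\tau(\rho)=\tau\Big(\frac{|\nabla\rho|^2}{\rho}+R\rho\Big)
-\rho\log\rho-\Big(n+\frac n2\log4\pi\tau\Big)\rho
\]
where $\rho>0$, and $W_\tau(\rho)=0$ where $\rho=0$. Recall that
$|\nabla\rho|^2/\rho$ is locally bounded for such $\rho$. If $\rho$ has
compact support, put $\W(g,\rho,\tau)=\int W_\tau(\rho)\,dV$. We call
$\rho$ a \emph{test density} if in addition $\int\rho\,dV=1$; then $\W$
is Perelman's entropy. For constants $\ell,m>0$,
\begin{equation}\label{scale}
\begin{split}
\W(\ell^2g,\ell^{-n}\rho,\ell^2\tau)&=\W(g,\rho,\tau),\\
\W(g,m\rho,\tau)&=m\W(g,\rho,\tau)-m\log m\int\rho\,dV.
\end{split}
\end{equation}
Both $|\nabla\rho|^2/\rho$ and $-\rho\log\rho$ are subadditive in
$\rho$, the former by the Cauchy-Schwarz inequality. Hence, pointwise,
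\begin{equation}\label{subadd}
W_\tau(\rho_1+\rho_2)\le W_\tau(\rho_1)+W_\tau(\rho_2).
\end{equation}

In the rest of this section $g(t)$ satisfies (A) and the hypotheses of
Theorem \ref{pseudo}, with an arbitrary $\delta\in(0,1)$. We start with
the symmetrization step of \cite[\S10]{P}.

\begin{lem}\label{initial}
If $\rho$ is a test density for $g(0)$ supported in $B$, then
$\W(g(0),\rho,\tau)\ge\log(1-\delta)-\tau$ for all $\tau>0$.
\end{lem}

\begin{proof}
Let $w=\sqrt\rho$, and let $w^*$ be the radial nonincreasing function
on $\mathbb R^n$ with the same distribution function
$V(s)=\Vol_0\{w>s\}$. Both functions are Lipschitz. Put
$k=(1-\delta)^{2/n}$. By Cauchy-Schwarz and \eqref{iso}, for almost
every $s\in(0,\max w)$,
\[
\int_{\{w=s\}}|\nabla w|\ge\frac{\Vol_0(\{w=s\})^2}{|V'(s)|}
\ge k\,\frac{\Vol(\{w^*=s\})^2}{|V'(s)|}
=k\int_{\{w^*=s\}}|\nabla w^*| .
\]
The coarea formula gives $\int|\nabla w|^2\ge k\int|\nabla w^*|^2$. The
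Euclidean logarithmic Sobolev inequality \cite{Gro}, at scale $k\tau$,
states that
\[
\int_{\mathbb R^n}\big(4k\tau|\nabla w^*|^2-(w^*)^2\log(w^*)^2\big)dx
\ge n+\frac n2\log(4\pi k\tau).
\]
Since $R\ge-1$ on $B$ and $\frac n2\log k=\log(1-\delta)$, the lemma
follows.
\end{proof}

\begin{prop}\label{LS}
Let $0<t_1\le T$, $\sigma>0$ and $0\le\beta\le\frac12$. If $\rho$ is a
test density for $g(t_1)$ and $h(\cdot,t_1)\ge1-\beta$ on $\supp\rho$,
then
\[
\W(g(t_1),\rho,\sigma)\ge\log(1-\delta)-33(t_1+\sigma)-2\beta .
\]
\end{prop}

\begin{proof}
Put $\tau_0=t_1+\sigma$ and $\tau=\tau_0-t$. Let $u_1,u_2$ be the
regular solutions of the conjugate heat equation on $[0,t_1]$ with
final values $\rho/h$ and $1$. By the maximum principle $u_1\ge0$, and
$u_2$ has a positive lower bound. For $a>0$ let
\[
u=u_1+au_2,\qquad v=W_\tau(u)-2\tau\Delta u .
\]
Since $u$ has a positive lower bound and $\tau\ge\sigma$, the function
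$v$ is regular. If $u=(4\pi\tau)^{-n/2}e^{-f}$, then
$v=[\tau(2\Delta f-|\nabla f|^2+R)+f-n]u$. Perelman's pointwise
identity \cite[Proposition 9.1]{P} reads
\[
\Box^*v=-2\tau\Big|Ric+\nabla^2f-\frac{g}{2\tau}\Big|^2u\le0 .
\]
Therefore, by \eqref{green},
\begin{equation}\label{mono}
\int_Mhv\,dV_0\le\int_Mhv\,dV_{t_1}.
\end{equation}
Expanding $W_\tau(hu)$ gives
\begin{equation}\label{product}
W_\tau(hu)=hv+u\mathcal E+2\tau\dv(h\nabla u),\qquad
\mathcal E=\tau\frac{|\nabla h|^2}{h}-h\log h\ge0,
\end{equation}
where we set $\mathcal E=0$ at the zeros of $h$. We use this to
estimate both sides of \eqref{mono} as $a\to0$.

\emph{At time $t_1$.} Let $\Sigma=\supp\rho$. Outside $\Sigma$ we have
$u=a$, so $v=O(a|\log a|)$ there, while $h$ is integrable. The vector
field $h\nabla u$ is supported in $\Sigma$, and $hu=\rho+ah$. By
\eqref{product} and \eqref{subadd},
\begin{equation}\label{top}
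\begin{split}
\int_Mhv\,dV_{t_1}
&\le\int_\Sigma\big(W_\sigma(\rho)+W_\sigma(ah)\big)dV_{t_1}+o(1)\\
&=\W(g(t_1),\rho,\sigma)+o(1).
\end{split}
\end{equation}

\emph{At time $0$.} Now $hu$ and $\mathcal E$ have compact support in
$B$. By \eqref{green},
\[
\int_M hu\,dV_0=\int_M(\rho+ah)\,dV_{t_1}=1+o(1).
\]
So \eqref{product}, \eqref{scale} and Lemma \ref{initial} give
\begin{equation}\label{bottom}
\int_Mhv\,dV_0\ge\log(1-\delta)-\tau_0-\int_Mu_1\mathcal E\,dV_0+o(1).
\end{equation}
At $t=0$ we have $|\nabla h|^2\le16h$ and $-h\log h\le1-h$, so
$\mathcal E\le16\tau_0+1-h$. The right side is a regular solution of
the heat equation. Applying \eqref{green} to it and $u_1$,
\[
\int_Mu_1\mathcal E\,dV_0
\le\int_M\frac\rho h\,(16\tau_0+1-h)\,dV_{t_1}\le2(16\tau_0+\beta).
\]
Combine this with \eqref{mono}, \eqref{top} and \eqref{bottom}, and let
$a\to0$.
\end{proof}

\section{An upper estimate for the entropy}

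This section concerns a single Riemannian metric.

\begin{lem}\label{push}
Let $\Phi:(\tilde M,\tilde g)\to(M,g)$ be a local isometry and let
$\tilde\rho$ be a test density on $\tilde M$. Then
$\rho(y)=\sum_{\Phi(x)=y}\tilde\rho(x)$ is a test density supported in
$\Phi(\supp\tilde\rho)$, and
$\W(g,\rho,\tau)\le\W(\tilde g,\tilde\rho,\tau)$.
\end{lem}

\begin{proof}
Since $\supp\tilde\rho$ is compact, $\rho$ is locally a finite sum
$\sum_i\tilde\rho\circ\Psi_i$, where the $\Psi_i$ are local inverses of
$\Phi$ with disjoint images. So $\rho$ is smooth, and by \eqref{subadd},
$W_\tau(\rho)(y)\le\sum_{\Phi(x)=y}W_\tau(\tilde\rho)(x)$. Integrating
the definition of $\rho$ and this inequality over $M$ proves the lemma.
\end{proof}

\begin{lem}\label{gauss}
Let $(M,g)$ be complete, and suppose that $|\nabla^kRm|\le1$ on
$B(p,1)$ for $0\le k\le3$. For each $0<\tau\le1$ there is a test
density $\rho$ supported in $B(p,1)$ with
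\[
\W(g,\rho,\tau)\le-\frac16|Rm|^2(p)\,\tau^2+C_0\tau^{5/2},
\]
where $C_0\ge1$ depends only on $n$.
\end{lem}

\begin{proof}
The map $\exp_p$ is a local diffeomorphism on the unit ball
$D\subset T_pM=\mathbb R^n$. By Lemma \ref{push} it suffices to find a
test density for $\tilde g=\exp_p^*g$ on $D$. All implied constants
below depend only on $n$. Curvature components, as well as $|Ric|$,
$|Rm|$ and $\Delta R$, are evaluated at $p$.

\emph{The volume form.} Along a radial geodesic with unit tangent
$\xi$, write the operator $Rm(\cdot,\xi)\xi$ in a parallel frame as
$A(s)=A_0+sA_1+\frac12s^2A_2+O(s^3)$. The solution of the Jacobi
equation $J''+AJ=0$ with $J(0)=0$, $J'(0)=I$ satisfies
\[
\frac{J(s)}s=I-\frac{s^2}6A_0-\frac{s^3}{12}A_1
+s^4\Big(\frac{A_0^2}{120}-\frac{A_2}{40}\Big)+O(s^5).
\]
Hence $\tilde g_{ij}=\delta_{ij}+O(|x|^2)$. Taking $\log\det$, we obtain
the classical expansion \cite{Gra} of the volume form
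$d\tilde V=e^\psi dx$:
\[
\psi=-\tfrac12q+\psi_3+\psi_4+O(|x|^5),\qquad
q=\tfrac13R_{ij}x^ix^j,
\]
where $\psi_3$ is a cubic form and
\[
\psi_4=-\frac1{40}\nabla_k\nabla_lR_{ij}\,x^ix^jx^kx^l
-\frac1{180}\sum_{a,b}\big(R_{aijb}x^ix^j\big)^2 .
\]

\emph{Gaussian moments.} Let $\gamma=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$
and $\E[P]=\int_{\mathbb R^n}P\gamma\,dx$. Odd moments vanish, and
\[
\E[x^ix^j]=2\tau\delta_{ij},\qquad
\E[x^ix^jx^kx^l]=4\tau^2(\delta_{ij}\delta_{kl}
+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
For a homogeneous polynomial $P$ of degree $k$, integration by parts
gives $\E[(|x|^2/2\tau-n)P]=k\E[P]$. Using
$\nabla_i\nabla_jR_{ij}=\frac12\Delta R$ and
$R_{aijb}R_{ajib}=\frac12|Rm|^2$, we find
\begin{equation}\label{moments}
\begin{gathered}
\E[q]=\tfrac23\tau R(p),\qquad
\E[q^2]-\E[q]^2=\tau\E[|\p q|^2]=\tfrac89\tau^2|Ric|^2,\\
5\E[\psi_4]=-\tau^2\Big(\Delta R+\tfrac19|Ric|^2+\tfrac16|Rm|^2\Big),
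\end{gathered}
\end{equation}
where $\p q$ is the Euclidean gradient.

\emph{The test density.} Fix $\zeta\in C_c^\infty(D)$ with
$0\le\zeta\le1$ and $\zeta=1$ for $|x|\le\frac12$. Put
$\rho_0=\zeta^2\gamma e^q$ and $Z=\int\rho_0\,d\tilde V$; thus
$Z\ge1/C(n)$. The region $|x|\ge\frac12$ contributes $O(\tau^3)$ to
each integral below. For $|x|\le\frac12$, the Gauss lemma gives
$\tau|\nabla\log\rho_0|^2=|x|^2/4\tau-2q+\tau|\nabla q|^2$, and hence
\[
W_\tau(\rho_0)\,d\tilde V=
\Big[\Big(\frac{|x|^2}{2\tau}-n\Big)-3q+\tau R(x)+\tau|\nabla q|^2\Big]
e^{q+\psi}\gamma\,dx .
\]
Here
\begin{align*}
e^{q+\psi}&=1+\tfrac12q+\psi_3+\big(\psi_4+\tfrac18q^2\big)+O(|x|^5),\\
R(x)&=R(p)+x^i\nabla_iR+\tfrac12x^ix^j\nabla_i\nabla_jR+O(|x|^3),
\end{align*}
and $|\nabla q|^2=|\p q|^2+O(|x|^4)$. Up to errors $O(\tau^{5/2})$, the
four terms in the bracket contribute, in order,
\begin{gather*}
\E[q]+4\E[\psi_4]+\tfrac12\E[q^2],\qquad-3\E[q]-\tfrac32\E[q^2],\\
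\tfrac32\E[q]+\tfrac34\E[q]^2+\tau^2\Delta R,\qquad\tau\E[|\p q|^2].
\end{gather*}
Also $Z=1+\frac12\E[q]+\E[\psi_4]+\frac18\E[q^2]+O(\tau^{5/2})$, so
\[
Z\log Z=\tfrac12\E[q]+\E[\psi_4]+\tfrac18\E[q^2]+\tfrac18\E[q]^2
+O(\tau^{5/2}).
\]
Adding these five expressions and using \eqref{scale} and
\eqref{moments},
\begin{align*}
Z\,\W(\tilde g,\rho_0/Z,\tau)&=\W(\tilde g,\rho_0,\tau)+Z\log Z\\
&=5\E[\psi_4]+\tau^2\Delta R-\tfrac78\big(\E[q^2]-\E[q]^2\big)\\
&\qquad+\tau\E[|\p q|^2]+O(\tau^{5/2})\\
&=\tau^2\Big[\big(-\tfrac19-\tfrac79+\tfrac89\big)|Ric|^2
-\tfrac16|Rm|^2\Big]+O(\tau^{5/2}).
\end{align*}
The Ricci terms cancel. Since $Z^{-1}=1+O(\tau)$, the test density
$\rho_0/Z$ has the required property.
\end{proof}

\section{The pseudolocality theorem}

We first bound the curvature on the set where $h$ is close to $1$.

\begin{lem}\label{main}
There is $c_1=c_1(n)\in(0,\frac14]$ such that the following holds for
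$0<\alpha\le1$ and $\eta=c_1\alpha^{10}$. Let $g(t)$ satisfy {\rm(A)}
and the hypotheses of Theorem \ref{pseudo}, with $\delta=\eta$ and
$T\le\eta^2$. Then $|Rm|\le\alpha/t$ at every point of $M\times(0,T]$
where $h\ge1-\eta$.
\end{lem}

\begin{proof}
Define
\[
\phi=h-1+2\eta,\qquad\omega=\min\{\sqrt t,\ \max\{\phi,0\}\}.
\]
Where $h\ge1-\eta$ we have $\omega=\sqrt t$, so it is enough to prove
that $\omega^2|Rm|\le\alpha$. By Lemma \ref{dual}, $\omega$ has compact
support in $M\times[0,T]$. Thus $\omega^2|Rm|$ attains its maximum at
some $(\bar x,\bar t)$. Let $\bar\omega$ and $Q$ be the values of
$\omega$ and $|Rm|$ there, and suppose that $\bar\omega^2Q>\alpha$. For
a constant $\theta=\theta(n)\le\frac1{16}$ to be fixed, put
\[
r=\theta\sqrt{\alpha/Q}<\theta\bar\omega,\qquad
P=B_{\bar t}(\bar x,r)\times[\bar t-r^2,\bar t\,].
\]

We claim that $\omega\ge\bar\omega/2$ on $P$. Since
$\bar t\ge\bar\omega^2$, we have $t\ge\bar\omega^2/2$ on $P$, so we only
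need $\phi\ge\bar\omega/2$. Let $x\in B_{\bar t}(\bar x,r)$. By Lemma
\ref{hest}, $\phi(x,\bar t)\ge\bar\omega-4r\ge\frac34\bar\omega$. Now
let $t$ decrease from $\bar t$ to $\bar t-r^2$. As long as
$\phi(x,t)\ge\bar\omega/2$, maximality gives $|Rm|(x,t)\le4Q$. Also
$1/t\le2Q/\alpha$. Hence, by Lemma \ref{hest} again,
\[
|\p_t\phi|(x,t)\le C_1\sqrt{Q/\alpha}=C_1\theta/r,\qquad C_1=C_1(n).
\]
So $\phi(x,\cdot)$ drops by at most $C_1\theta r\le C_1\theta^2\bar\omega$.
Fix $\theta$ with $C_1\theta^2\le\frac18$. Then $\phi(x,\cdot)$ never
reaches $\bar\omega/2$, and the claim follows.

Consequently $|Rm|\le4Q\le r^{-2}$ on $P$. By (S1) there is
$\kappa=\kappa(n)\in(0,\frac12]$ such that, with $\ell=\kappa r$, the
metric $\ell^{-2}g(\bar t)$ satisfies the hypotheses of Lemma
\ref{gauss} at $\bar x$. Its curvature at $\bar x$ has norm
$\ell^2Q=\kappa^2\theta^2\alpha$. Apply that lemma with
\[
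\tau=\Big(\frac{\kappa^4\theta^4\alpha^2}{12C_0}\Big)^2
\]
and scale back by \eqref{scale}. We obtain a test density $\rho$ for
$g(\bar t)$, supported in $B_{\bar t}(\bar x,\ell)$, with
\[
\W(g(\bar t),\rho,\tau\ell^2)
\le-\tfrac1{12}\kappa^4\theta^4\alpha^2\tau^2=-c_2\alpha^{10},
\qquad c_2=c_2(n)>0.
\]
On the other hand, $\phi>0$ on the support of $\rho$, which means that
$h>1-2\eta$ there. Since $\tau\ell^2\le\bar t\le\eta^2$, Proposition
\ref{LS} gives
\[
\W(g(\bar t),\rho,\tau\ell^2)\ge\log(1-\eta)-66\eta^2-4\eta\ge-23\eta .
\]
These two estimates are incompatible if $c_1<c_2/23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Let $\eta$ be as in Lemma \ref{main}, and let $\e_1=\eta/(100\sqrt n)$.
Assume first that (A) holds and that \eqref{iso} holds with
$\delta=\eta$. We may also assume $T\le\e_1^2$. Where $h\ge1-\eta$,
Lemma \ref{main} gives $R\le n/t$, so $|\p_th|\le8\sqrt{3n/t}$ by Lemma
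\ref{hest}. Since $h(x_0,0)=1$, a continuity argument yields
\[
h(x_0,t)\ge1-16\sqrt{3nt}\ge1-\eta/2\qquad\text{for }0\le t\le T.
\]
As $|\nabla h|\le4$, we have $h(x,t)\ge1-\eta$ whenever
$d_t(x,x_0)\le\e_1$. At these points $|Rm|\le\alpha/t$ by Lemma
\ref{main}.

For the general case take $\delta=\e=\e_1/2$. If $t_0>0$ is small, then
$B_{t_0}(x_0,\frac12)\subset B_0(x_0,\frac34)$. By smoothness of the
flow, $R(\cdot,t_0)\ge-4$ on this ball, and \eqref{iso} holds there for
$g(t_0)$ with $\eta$ in place of $\delta$. The flow $4g(t_0+t/4)$
satisfies (A) by (S1), so the first case applies to it. This gives
$|Rm|(x,t)\le\alpha/(t-t_0)$ for $t_0<t\le\min\{T,\e^2\}$ and
$d_t(x,x_0)\le\e$. Now let $t_0\to0$.
\end{proof}

\section{Finite time singularities and long time existence}

In this section $g(t)$, $0\le t<T$, is the maximal solution starting
from a metric as in Theorem \ref{sing}. The following fact is due to
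Hamilton \cite[Theorem 18.2]{H}.

\begin{lem}\label{ham}
If $t'<T$, then $|Rm|(x,t)\to0$ as $x\to\infty$, uniformly for
$t\in[0,t']$.
\end{lem}

\begin{proof}
On $[0,t']$ we have $\Box|Rm|^2\le b|Rm|^2$ for some $b$. Given $a>0$,
choose $A>0$ with $|Rm|^2\le a+Ae^{-\hat d}$ at $t=0$. The maximum
principle gives $|Rm|^2\le e^{Kt}(a+Ae^{-\hat d})$, with $K$ independent
of $a$ and $A$. Let $x\to\infty$ and then $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
Let $\delta,\e$ be given by Theorem \ref{pseudo} with $\alpha=1$. Let
$2r>0$ be less than the injectivity radius of $g(0)$, and fix
$t'\in(0,T)$ with $T-t'\le\e^2r^2$.

Use normal coordinates for $g(0)$ on $B_0(x,2r)$, and let $x\to\infty$.
By Lemma \ref{ham}, the curvature on $B_0(x,2r)\times[0,t']$ tends to
zero. By Rauch comparison, $g(0)$ converges uniformly to the Euclidean
metric in these coordinates, and by \eqref{RF} so does $g(t')$. Hence
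there is a compact set $S$ such that for $x\notin S$ the ball
$B_{t'}(x,r)$ lies in $B_0(x,2r)$, has $R(\cdot,t')\ge-r^{-2}$, and
satisfies \eqref{iso} for $g(t')$.

Apply Theorem \ref{pseudo} to $r^{-2}g(t'+r^2t)$, centered at $x$, on
each compact time interval. We get
\[
|Rm|(x,t)\le\frac1{t-t'}\qquad\text{for }x\notin S,\quad t'<t<T .
\]
This bounds the curvature outside $S$ for $t\ge(t'+T)/2$. For earlier
times it is bounded on all of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
By Theorem \ref{sing}, the metrics $g(t)$ are uniformly equivalent and
have bounded curvature outside $S$. By (S1) and the evolution equation
of $Rm$, we have $\big|\p_t|Rm|^2\big|\le C$ for $d_0(x,S)\ge1$ and
$T/2\le t<T$. Together with Lemma \ref{ham}, this shows that
\[
\limsup_{x\to\infty}\ \sup_{0\le t<T}|Rm|^2(x,t)\le C(T-t')
\]
for every $t'\in[T/2,T)$. Let $t'\to T$.
\end{proof}

For the K\"ahler case we need two more published results.
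\begin{itemize}
\item[\textbf{(K1)}] Complete solutions with bounded curvature preserve
the K\"ahler condition and nonnegative holomorphic bisectional
curvature \cite[\S5]{Sh2}.
\item[\textbf{(K2)}] If a K\"ahler-Ricci flow on $U\times[0,T)$,
$T<\infty$, is uniformly equivalent to a fixed K\"ahler metric, then
its curvature is bounded on $U'\times[T/2,T)$ for each
$U'\subset\subset U$. This is the interior estimate of \cite{SW}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{kahler}]
The flow is \eqref{RF} up to a constant rescaling of time. Suppose that
$T<\infty$. Let $S$ be as in Theorem \ref{sing}, and choose a smooth
bounded domain $\Omega\supset S$. Its boundary is nonempty because $M$
is noncompact. As in \cite{CTY}, consider
\[
F=\log\frac{\det g_{i\bar j}(t)}{\det g_{i\bar j}(0)} .
\]
Since $\p_tF=-g^{i\bar j}R_{i\bar j}$, the function $F$ is bounded on
$\p\Omega\times[0,T)$. By (K1),
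\[
\p_i\p_{\bar j}F=R_{i\bar j}(0)-R_{i\bar j}(t)\le R_{i\bar j}(0).
\]
Let $b$ solve $g^{i\bar j}(0)\big(\p_i\p_{\bar j}b-R_{i\bar j}(0)\big)=0$
in $\Omega$, with $b=0$ on $\p\Omega$. For each $t$, the function $F-b$
is superharmonic with respect to $g(0)$. Hence $F\ge-C$ on
$\Omega\times[0,T)$.

Nonnegative Ricci curvature also gives $g(t)\le g(0)$. Therefore
$e^{-C}g(0)\le g(t)\le g(0)$ on $\Omega$. By (K2), the curvature is
bounded on $S\times[T/2,T)$. It is then bounded on $M\times[0,T)$, which
contradicts the maximality of $T$.
\end{proof}

\end{document}
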